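# Marcinkiewicz integrals on non-homogeneous spaces: T1 and local Tb theorems below the Hörmander condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Yang proved that several mapping properties of a Marcinkiewicz integral with a Hörmander kernel are equivalent on non-homogeneous metric measure spaces. We characterise these properties by weak T1 and local Tb conditions, and we settle the $L^\infty$ endpoint that they left open. Our criteria need less regularity than the Hörmander condition: an $L^q$ version of it, with any $q<2$, in one variable, and the $L^2$ version in the other. Both exponents are sharp. The main tool is an entropy inequality for arbitrary nested partitions.

## 1. Introduction

### Setting

Let $(X,d)$ be a metric space in which every ball can be covered by $N_0$ balls of half the radius. Balls are open, and $r_B$ is the radius of $B$. Let $\mu$ be a Borel measure and $\lambda(x,r)>0$ a Borel function, non-decreasing in $r$, such that
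$$\mu(B(x,r))\le\lambda(x,r)\le C_\lambda\lambda(x,r/2),\qquad \lambda(x,r)\le C_\lambda\lambda(y,r)\ \text{ if } d(x,y)\le r.$$
This is the setting of [LY]. Write $\Lambda(x,y)=\lambda(x,d(x,y))$.

Throughout, $K$ is a Borel kernel that vanishes on the diagonal and satisfies
$$|K(x,y)|\lesssim d(x,y)/\Lambda(x,y).\tag{1.1}$$
For a complex measure $\nu$ put
$$\theta_t\nu(x)=\frac1t\int_{d(x,y)<t}K(x,y)\,d\nu(y),\qquad \mathcal M_r\nu(x)=\Big(\int_0^r|\theta_t\nu(x)|^2\frac{dt}t\Big)^{1/2}.$$
These are defined for $\mu$-a.e. $x$, by (1.1) and Fubini's theorem. We use the same notation for a locally integrable function $f$, with $d\nu=f\,d\mu$. The Marcinkiewicz integral is $\mathcal M=\mathcal M_\infty$.

For $1\le q<\infty$ consider the condition
$$\sup_{y\ne y'}\int_{d(x,y)\ge2d(y,y')}\Big(\frac{\Lambda(x,y)}{d(x,y)}|K(x,y)-K(x,y')|\Big)^q\frac{d\mu(x)}{\Lambda(x,y)}<\infty.\tag{$H_q$}$$
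Let $(H_q^*)$ be the same condition for the transposed kernel $K(y,x)$. The quantity in parentheses is bounded, so these conditions become weaker as $q$ increases. The Hörmander condition of [LY] is exactly $(H_1)$ together with $(H_1^*)$.

### Known results

Assume $(H_1)$ and $(H_1^*)$. Lin and Yang [LY, Theorem 1.1] proved that the following properties of $\mathcal M$ are equivalent:

- boundedness on $L^p$ for one $p\in(1,\infty)$;
- boundedness on $L^p$ for all $p\in(1,\infty)$;
- weak type $(1,1)$;
- boundedness from $H^1(\mu)$ to $L^1$.

They also showed that these imply boundedness from $L^\infty_b$, the bounded functions with bounded support, to $\mathrm{RBLO}(\mu)\subset \mathrm{RBMO}(\mu)$ [LY, Theorem 1.2(i), Remark 1.4(ii)]. In the converse direction they obtained only a bound on finite sums of atomic blocks, and they left the full converse open [LY, Remark 1.4(iii)].

Testing criteria for square functions go back to Christ–Journé [CJ] and Semmes [S]. For non-doubling measures they were developed in [MM, LM]. The strongest that I know are the local Tb theorems of Martikainen, Mourgoglou and Vuorinen [MMV1, MMV2], which use weak-type testing on measures. All of these assume Hölder continuous kernels. On $\mathbb R^n$, almost orthogonality gives square function bounds at Dini regularity; see for instance [CH, Lemma 2.3].

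For comparison, the T1 theorem for singular integrals is known for non-doubling measures under a $\log^{1/2}$-Dini condition [GH]. On $\mathbb R^n$ it was recently proved under the Dini condition [Li]. Both conditions are stronger than Hörmander's. I know of no earlier T1 theorem for general Marcinkiewicz kernels under the Hörmander condition, even for Lebesgue measure.

### New results

Fix $\alpha\ge2$. Let $N_\alpha$ bound the number of $\rho/(30\alpha)$-separated points in any ball of radius $\rho$, and fix $\beta\ge2N_\alpha$. Fix a family $\mathcal B$ of balls that contains, for each $x$ and $r$, a ball with centre $x$ and radius in $[r,2r]$. The family of all balls is one example. A *test ball* is a ball $B\in\mathcal B$ with $0<\mu(\alpha B)\le\beta\mu(B)$. Put
$$\|g\|_{\mathrm{BMO}}=\sup_{B:\,\mu(B)>0}\ \inf_c\frac1{\mu(\alpha B)}\int_B|g-c|\,d\mu .$$

**Theorem 1.** *Assume $(H_q)$ for some $q\in[1,2)$, and $(H_2^*)$. The following are equivalent.*

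**(a)** *$\mathcal M$ is bounded on $L^p(\mu)$ for all $p\in(1,\infty)$, and $\|\mathcal M\nu\|_{L^{1,\infty}}\lesssim\|\nu\|$ for all complex measures $\nu$.*

**(b)** *For some $p\in(0,\infty)$, we have $\|\mathcal M1_B\|_{L^{p,\infty}}\lesssim\mu(\alpha B)^{1/p}$ for all balls $B$.*

**(c)** *There are $A,\delta>0$ such that every test ball satisfies*
$$\mu\{x\in B:\mathcal M_{r_B}1(x)\le A\}\ge\delta\mu(B).$$

**(d)** *There are $A,\delta>0$ such that, for every test ball $B$, there are a complex measure $\nu$ and a Borel set $E\subset B$ with*
$$\|\nu\|\le A\mu(B),\qquad |\nu(X)|\ge|\nu|(X\setminus E)+\delta\mu(B),$$
$$1_E|\nu|\le A\mu,\qquad \mathcal M_{r_B}\nu\le A\quad\mu\text{-a.e. on }E.$$

**(e)** *$\sup_B\|\mathcal M1_B\|_{\mathrm{BMO}}<\infty$.*

**(f)** *$\|\mathcal Ma\|_{L^{1,\infty}}\lesssim1$ whenever $a$ vanishes outside a ball $B$, $\int a\,d\mu=0$ and $|a|\le1/\mu(\alpha B)$.*

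In particular, $\mathcal M1\in L^\infty$ implies (a). Weak type $(p,p)$ for a single $p$ implies (b), so the Lebesgue space equivalences of [LY] extend to this larger class of kernels.

**Corollary 2.** *Assume $(H_1)$ and $(H_1^*)$, and take the spaces as in [LY]. Then (a)–(f) are also equivalent to the boundedness of each of*
$$\mathcal M:H^1(\mu)\to L^1,\qquad \mathcal M:H^{1,\infty}_{\rm fin}(\mu)\to L^{1,\infty},\qquad \mathcal M:L_b^\infty\to\mathrm{RBMO}(\mu).$$

This answers the question about $\mathcal M$ in [LY, Remark 1.4(iii)].

**Theorem 3 (sharpness).** *On an Ahlfors regular Cantor set there are kernels satisfying (1.1) with each of the following sets of properties.*

1. *$(H_2)$ and $(H_1^*)$ hold and $\mathcal M1=0$, but $\mathcal M$ is not of weak type $(p,p)$ for any $p\in[1,\infty)$.*
2. *$(H_1)$ holds, $(H_q^*)$ holds for all $q>2$, and $\mathcal M$ is bounded on $L^2$, but $\mathcal M$ is unbounded on $L^p$ for every $p>2$.*
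3. *$(H_q)$ holds for all $q>1$, $(H_1^*)$ holds, and (a) holds, but $\mathcal M$ is unbounded from $H^1$ to $L^1$.*

For example, suppose that for $d(x,y)\ge2d(y,y')$,
$$|K(x,y)-K(x,y')|+|K(y,x)-K(y',x)|\lesssim\frac{d(x,y)}{\Lambda(x,y)}\Big(\log\frac{d(x,y)}{d(y,y')}\Big)^{-\gamma}.$$
The Dini range is $\gamma>1$. Theorem 1 applies for every $\gamma>1/2$, and the first example shows that it fails at $\gamma=1/2$.

The results concern Marcinkiewicz integrals. I make no claim about singular integrals, or about the kernels with tails allowed in [MMV1].

### Method

The new ingredient is Lemma 5, which replaces almost orthogonality by a telescoping of Shannon entropies. The surrounding arguments adapt known ideas:

- the Coifman–Meyer subtraction of a paraproduct;
- random partitions and averaging over big pieces, due to Nazarov, Treil and Volberg (see [HM, MMV1]);
- the Calderón–Zygmund decomposition of [LMP];
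- the John–Strömberg iteration.

## 2. Reduction to annuli

Put $T_t=\theta_t-\frac12\theta_{t/2}$, and define $S_r$ and $S=S_\infty$ like $\mathcal M_r$ and $\mathcal M$, with $T_t$ in place of $\theta_t$. Since
$$\theta_t=\sum_{j\ge0}2^{-j}T_{2^{-j}t},\tag{2.1}$$
we have $\frac23S_r\le\mathcal M_r\le2S_r$ pointwise.

For $w=(x,t)$ write $\lambda(w)=\lambda(x,t)$ and
$$\psi_w(y)=\frac{\lambda(w)}tK(x,y)1_{\{t/2\le d(x,y)<t\}},\qquad d\sigma(w)=\frac{d\mu(x)\,dt}{\lambda(w)\,t}.$$
Then
$$T_t\nu(x)=\frac1{\lambda(w)}\int\psi_w\,d\nu,\qquad|\psi_w|\lesssim1,\qquad|T_tf|\lesssim\|f\|_\infty.\tag{2.2}$$
Minkowski's inequality and (1.1) also give
$$\mathcal Mf(x)\lesssim\int_{y\neq x}\frac{|f(y)|}{\Lambda(x,y)}\,d\mu(y).\tag{2.3}$$

**Lemma 4.** (i) *Assume $(H_q)$ for some $q\geq1$. If $L\ge1$ and $d(y,y')\le Ls$, then*
$$\int_{\{t>s\}}|\psi_w(y)-\psi_w(y')|^q\,d\sigma(w)\le C_L .$$

(ii) *Assume $(H_2^*)$. If $d(x,x')\le2s$ and $|f|\le1$, then*
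$$\int_s^\infty|T_tf(x)-T_tf(x')|^2\frac{dt}t\lesssim1.$$

*Proof.* (i) Put $u=Ls$. For each $t$ and each point $z$ we have $\int_{B(z,t)}\lambda(x,t)^{-1}d\mu(x)\lesssim1$. So the range $s<t\le8u$ contributes $O(\log 8L)$.

Let $t>8u$ and write $D=d(x,y)$. The integrand vanishes unless $d(x,y)$ or $d(x,y')$ lies in $[t/2,t)$. In that case $t/4<D<2t$, and so $D>2u$.

If both distances lie in $[t/2,t)$, then
$$|\psi_w(y)-\psi_w(y')|\lesssim \Lambda(x,y)D^{-1}|K(x,y)-K(x,y')|.$$
Integrating first in $t$ and then using $(H_q)$ gives $O(1)$.

If exactly one does, then $|t-D|\le u$ or $|t/2-D|\le u$. These $t$ have $dt/t$-measure $O(u/D)$. Their contribution is at most a constant times
$$\int_{d(x,y)>2u}\frac u{d(x,y)}\frac{d\mu(x)}{\Lambda(x,y)}\lesssim\sum_{j\ge0}2^{-j}.$$

(ii) The transposed kernel also satisfies (1.1). Let $\psi^*$ be the functions associated with it. Then
$$T_tf(x)-T_tf(x')=\int\big(\psi^*_{(y,t)}(x)-\psi^*_{(y,t)}(x')\big)f(y)\frac{d\mu(y)}{\lambda(y,t)}.$$
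For $t>s$ the integrand vanishes outside $B(x,3t)$, which has mass $O(1)$ for $d\mu(y)/\lambda(y,t)$. Apply Cauchy–Schwarz, and then (i) for the transposed kernel with $q=2$. ∎

In Sections 3–7 the hypotheses of Theorem 1 are in force. In particular, Lemma 4(i) holds with both exponents $q$ and $2$.

## 3. Random partitions

Fix $r>0$ and $0<\eta\le1/4$, and put $\ell_k=2^{-k}r$ for $k\ge0$. Let $(z_i^k)_i$ be an enumerated maximal $\ell_k/4$-separated set. Choose $\omega$ uniformly in $[1/4,1/2]$. For each $k$, the sets
$$B(z_i^k,\omega\ell_k)\setminus\bigcup_{j<i}B(z_j^k,\omega\ell_k)$$
partition $X$. Let $\mathcal D_k$ be the common refinement of these partitions at levels $0,\dots,k$.

We call the elements of $\mathcal D_k$ *cubes of generation $k$*. They have diameter at most $\ell_k$. A cube always carries its generation. We write $\widehat P$ for the parent of $P$, and $P\prec Q$ if $P\subset Q$ and $P$ has a later generation than $Q$. Every open set is a countable union of cubes, so the cubes generate the Borel $\sigma$-algebra.

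Let $w=(x,t)$ with $t\le\eta r$. Define $k$ by $\eta\ell_{k+1}<t\le\eta\ell_k$, and let $Q(w)\in\mathcal D_k$ be the cube containing $x$. Call $w$ *good* if
$$|d(x,z_i^j)-\omega\ell_j|\ge t\qquad\text{for all } i \text{ and all } j\le k.$$
Let $W=W_\omega$ be the set of good pairs. If $w$ is good, then $B(x,t)$ lies inside or outside each ball $B(z_i^j,\omega\ell_j)$ with $j\le k$. Hence
$$B(x,t)\subset Q(w),\qquad\mu(Q(w))\le C_\eta\lambda(w)\qquad(w\in W).\tag{3.1}$$

For each $j$, only the boundedly many points $z^j_i\in B(x,\ell_j)$ can violate goodness. Each does so with probability at most $8t/\ell_j$. Summing over $j\le k$ gives
$$\mathbb P(w\notin W_\omega)\le C_0\eta,\tag{3.2}$$
where $C_0$ depends only on $N_0$.

Goodness, and the relation of lying in the same cube of $\mathcal D_k$, are jointly Borel in $\omega$ and the other variables. This justifies our uses of Fubini's theorem.

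## 4. An entropy inequality

Fix $\omega$. In this section only cubes of positive measure occur. Write $\mu_P=1_P\mu/\mu(P)$ and
$$\langle f\rangle_P=\int f\,d\mu_P,\qquad\Delta_Pf=\langle f\rangle_P-\langle f\rangle_{\widehat P},$$
$$o_P(\psi)=\iint|\psi(y)-\psi(y')|^q\,d(\mu_P+\mu_{\widehat P})(y)\,d\mu_{\widehat P}(y').$$

**Lemma 5.** *Let $1\le q<2$ and $|\psi|\le1$. For every cube $Q$ and every $f\in L^2(\mu)$,*
$$\Big|\int_Q\psi\,(f-\langle f\rangle_Q)\,d\mu\Big|^2\le C_q\,\mu(Q)\sum_{P\prec Q}o_P(\psi)\,|\Delta_Pf|^2\mu(P).$$

No comparison between $\mu(P)$ and $\mu(\widehat P)$ is needed.

*Proof.* By taking real and imaginary parts and making an affine change, we may assume $0\le\psi<1$. For a dyadic interval $I\subset[0,1)$ put $p_P(I)=\mu_P(\psi^{-1}I)$. With the convention $0/0=0$, define
$$h_{P,i}=\sum_{|I|=2^{-i}}\frac{(p_P(I)-p_{\widehat P}(I))^2}{p_P(I)+p_{\widehat P}(I)}.$$

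*Step 1: entropy.* Let $\Phi(s)=s\log s$ and
$$\mathrm{Ent}_i(P)=-\sum_{|I|=2^{-i}}\Phi(p_P(I))\in[0,i\log2].$$
Since $\Phi''(s)=1/s$, for $a>0$ and $b\ge0$ we have
$$\Phi(b)-\Phi(a)-\Phi'(a)(b-a)\ge\frac{(b-a)^2}{2(a+b)}.$$
Take $a=p_{P'}(I)$ and $b=p_P(I)$, where $P$ is a child of $P'$. If $a=0$ then $b=0$, so such intervals can be omitted. Multiply by $\mu(P)$ and sum over $I$ and over the children. The linear terms cancel, leaving
$$\frac12\sum_{\widehat P=P'}h_{P,i}\,\mu(P)\le\mu(P')\mathrm{Ent}_i(P')-\sum_{\widehat P=P'}\mu(P)\mathrm{Ent}_i(P).$$
This telescopes over the generations, so
$$\sum_{P\prec Q}h_{P,i}\,\mu(P)\le2i\,\mu(Q).$$
Put $h_P=\sum_{i\ge1}2^{-i(2-q)}h_{P,i}$. Because $q<2$,
$$\sum_{P\prec Q}h_P\,\mu(P)\le C_q\mu(Q).\tag{4.1}$$

*Step 2: chaining.* We claim that
$$|\Delta_P\psi|^2\le162\,o_P(\psi)\,h_P.\tag{4.2}$$
Fix $c\in[0,1)$. For $u\in[0,1)$ put $u_i=2^{-i}\lfloor2^iu\rfloor$ and
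$$g_i(u)=(u_i-c)\,1_{\{|u_i-c|>2^{1-i}\}}.$$
Then $g_0=0$ and $|g_i(u)-(u-c)|\le3\cdot2^{-i}$. Hence $u-c=\sum_{i\ge1}e_i(u)$ uniformly, where $e_i=g_i-g_{i-1}$. The function $e_i$ is constant on dyadic intervals of length $2^{-i}$. It is bounded by $9\cdot2^{-i}$, and it vanishes where $|u-c|\le2^{-i}$.

Put $m_i=(\mu_P+\mu_{\widehat P})\{|\psi-c|>2^{-i}\}$. Cauchy–Schwarz in $I$ gives
$$|\Delta_P\psi|\le\sum_{i\ge1}\sum_{|I|=2^{-i}}|e_i(I)|\,|p_P(I)-p_{\widehat P}(I)|\le9\sum_{i\ge1}2^{-i}m_i^{1/2}h_{P,i}^{1/2}.$$
Cauchy–Schwarz in $i$ then gives
$$|\Delta_P\psi|^2\le81\,h_P\sum_{i\ge1}2^{-iq}m_i\le162\,h_P\int|\psi-c|^q\,d(\mu_P+\mu_{\widehat P}).$$
Take $c=\psi(y')$ and integrate against $d\mu_{\widehat P}(y')$. This proves (4.2).

*Step 3.* By martingale convergence and orthogonality,
$$\int_Q\psi\,(f-\langle f\rangle_Q)\,d\mu=\sum_{P\prec Q}\Delta_P\psi\,\Delta_Pf\,\mu(P).$$
Now apply (4.2), Cauchy–Schwarz and (4.1). ∎

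## 5. The remainder is always bounded

Put $\langle\nu\rangle_Q=\nu(Q)/\mu(Q)$, and set it to $0$ if $\mu(Q)=0$. For each $\omega$, the cubes of measure zero cover a null set, which we disregard. For $w=(x,t)\in W$ define
$$R\nu(w)=T_t\nu(x)-\langle\nu\rangle_{Q(w)}T_t1(x),\qquad\mathcal R\nu(x)=\Big(\int_{\{t:(x,t)\in W\}}|R\nu(x,t)|^2\frac{dt}t\Big)^{1/2}.$$

**Proposition 6.** *With constants depending on $\eta$ but not on $r$ or $\omega$,*
$$\|\mathcal Rf\|_2\lesssim\|f\|_2,\qquad\|\mathcal R\nu\|_{L^{1,\infty}}\lesssim\|\nu\|.$$

*Proof.* Suppose that $P\prec Q(w)$ and $\widehat P\in\mathcal D_m$. Then $t>\eta\ell_m/2$. So Lemma 4(i) gives
$$\int_{\{w\in W:\,P\prec Q(w)\}}|\psi_w(y)-\psi_w(y')|^{p}\,d\sigma(w)\lesssim1\qquad(y,y'\in\widehat P,\ p\in\{q,2\}).\tag{5.1}$$

*The $L^2$ bound.* By (3.1),
$$Rf(w)=\frac1{\lambda(w)}\int_{Q(w)}\psi_w\,(f-\langle f\rangle_{Q(w)})\,d\mu.$$
Lemma 5 and (3.1) give
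$$|Rf(w)|^2\lesssim\frac1{\lambda(w)}\sum_{P\prec Q(w)}o_P(\psi_w)|\Delta_Pf|^2\mu(P).$$
Integrate against $d\mu\,dt/t$ and use (5.1) with $p=q$. We obtain
$$\|\mathcal Rf\|_2^2\lesssim\sum_P|\Delta_Pf|^2\mu(P)\le\|f\|_2^2.$$

*The weak bound.* Let $s>0$. Among the cubes with $|\nu|(P)>s\mu(P)$, take those that have no ancestor with this property. Their union $\Omega$ satisfies $\mu(\Omega)\le\|\nu\|/s$. Every cube $Q$ that meets $X\setminus\Omega$ satisfies $|\nu|(Q)\le s\mu(Q)$. It suffices to show that
$$\int_{X\setminus\Omega}(\mathcal R\nu)^2\,d\mu\lesssim s\|\nu\|.\tag{5.2}$$

If $U$ is open, then $U\setminus\Omega$ is covered by disjoint cubes that lie in $U$ and meet $X\setminus\Omega$. Hence $|\nu|(U\setminus\Omega)\le s\mu(U)$. By outer regularity, $1_{X\setminus\Omega}\nu=g_0\mu$ with $|g_0|\le s$. Thus $\|g_0\|_2^2\le s\|\nu\|$.

Stopping cubes of generation $0$ do not affect $\mathcal R\nu$ outside $\Omega$, by (3.1). Let $\mathcal S$ be the family of the other stopping cubes. Their parents satisfy $0<|\nu|(\widehat P)\le s\mu(\widehat P)$. Put
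$$g_1=\sum_{P\in\mathcal S}\frac{\nu(P)}{\mu(\widehat P)}1_{\widehat P},\qquad b_P=1_P\nu-\nu(P)\mu_{\widehat P}.$$
In proving (5.2) we may replace $\nu$ on the left by $(g_0+g_1)\mu+b$, where $b=\sum_{P\in\mathcal S}b_P$. Since cubes are nested or disjoint,
$$\|g_1\|_2^2\le2\sum_{P\in\mathcal S}\frac{|\nu|(P)}{\mu(\widehat P)}\sum_{P'\in\mathcal S:\ \widehat{P'}\subset\widehat P}|\nu|(P')\le2s\|\nu\|.$$
So the $L^2$ bound handles $g_0+g_1$.

Let $w=(x,t)\in W$ with $x\notin\Omega$, and let $P\in\mathcal S$. Unless $P\prec Q(w)$, the cube $Q(w)$ is disjoint from $\widehat P$ or contained in $\widehat P\setminus P$. In both cases $b_P$ is a constant multiple of $\mu$ on $Q(w)$, so $Rb_P(w)=0$.

If $P\prec Q(w)$, then $b_P(Q(w))=0$. Fixing points $y_P\in\widehat P$, we therefore have
$$Rb(w)=\frac1{\lambda(w)}\sum_{P\in\mathcal S,\,P\prec Q(w)}\int(\psi_w(y)-\psi_w(y_P))\,db_P(y).$$
The total variations of these $b_P$ sum to at most $2|\nu|(Q(w))\lesssim s\lambda(w)$. By Cauchy–Schwarz,
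$$|Rb(w)|^2\lesssim\frac s{\lambda(w)}\sum_{P\in\mathcal S,\,P\prec Q(w)}\int|\psi_w(y)-\psi_w(y_P)|^2\,d|b_P|(y).$$
Integrating and using (5.1) with $p=2$ gives
$$\int_{X\setminus\Omega}(\mathcal Rb)^2\,d\mu\lesssim s\sum_{P\in\mathcal S}\|b_P\|\le2s\|\nu\|.$$
This proves (5.2). ∎

## 6. A John–Strömberg lemma

**Lemma 7.** *Let $|f|\le1$. Suppose that $\mu\{x\in B:S_{r_B}f(x)\le A\}\ge\delta\mu(B)$ for every test ball $B$. Then, for every open set $U$ of finite measure and every $p\in(0,\infty)$,*
$$\int_U\big(S_{\operatorname{dist}(x,X\setminus U)}f(x)\big)^p\,d\mu(x)\le C_{p,A,\delta}\,\mu(U).$$
*Here the distance to the empty set is $\infty$.*

*Proof.* Fix $L<\infty$ and put $\rho_U(x)=\min\{L,\operatorname{dist}(x,X\setminus U)\}$. Let $V_U(x)=S_{\rho_U(x)}f(x)$, with $S_0=0$. By monotone convergence it suffices to estimate $V_U$ uniformly in $L$.

*Step 1: there is a closed set $F\subset U$ with $\mu(F)\ge c\mu(U)$ and $V_U\le C$ on $F$.*

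Write $\rho=\rho_U$, which is $1$-Lipschitz. By the $5r$-covering lemma there are countably many $x_i\in U$ such that the balls $B(x_i,\rho(x_i)/(4\alpha))$ cover $U$ and the balls $B(x_i,\rho(x_i)/(20\alpha))$ are disjoint. Choose $B_i\in\mathcal B$ with centre $x_i$ and radius in $[\rho(x_i)/(4\alpha),\rho(x_i)/(2\alpha)]$.

Then $\alpha B_i\subset U$, and $\frac12\rho(x_i)<\rho<\frac32\rho(x_i)$ on $\alpha B_i$. So the centres of those $\alpha B_i$ that contain a given point $x$ lie in $B(x,\rho(x))$ and are $\rho(x)/(30\alpha)$-separated. The balls $\alpha B_i$ thus have overlap at most $N_\alpha$.

The measures of the $B_i$ that are not test balls sum to at most $N_\alpha\mu(U)/\beta\le\mu(U)/2$. Hence the measures of the test balls among the $B_i$ sum to at least $\mu(U)/2$. The set
$$G=\bigcup_i\{x\in B_i:S_{r_{B_i}}f(x)\le A\}$$
therefore has measure at least $\delta\mu(U)/(2N_\alpha)$. Since $\rho\le6\alpha r_{B_i}$ on $B_i$, (2.2) gives $V_U\le A+C$ on $G$. By inner regularity we can choose a closed set $F\subset G$ with $\mu(F)\ge\mu(G)/2$.

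*Step 2: the open set $U'=U\setminus F$ satisfies $V_U\le V_{U'}+C$ on $U$.*

This is clear if $x\in F$ or $\rho_{U'}(x)=\rho_U(x)$. Otherwise $s:=\rho_{U'}(x)=\operatorname{dist}(x,F)>0$. Choose $x'\in F$ with $d(x,x')\le2s$. By Lemma 4(ii),
$$V_U(x)\le V_{U'}(x)+C+\Big(\int_s^{\rho_U(x)}|T_tf(x')|^2\frac{dt}t\Big)^{1/2}.$$
We have $\rho_U(x)\le3\max\{s,\rho_U(x')\}$. By (2.2), the last term is therefore at most $V_U(x')+C$, which is bounded because $x'\in F$.

*Step 3.* Iterate, with $U_0=U$ and $U_{j+1}=(U_j)'$. Then $\mu(U_j)\le(1-c)^j\mu(U)$, and $V_U\le Cj$ on $U\setminus U_j$. The estimate follows. ∎

## 7. Proofs of Theorem 1 and Corollary 2

We prove (d)⇒(c)⇒(a). We then show that (a) implies each of (b), (e), (f), and that each of these implies (d).

### (d) implies (c)

Fix a test ball $B$, with its $\nu$ and $E$. Multiplying $\nu$ by a unimodular constant, we may assume $\nu(X)\ge0$. Put $c=\delta/(2\beta)$ and $\kappa=\delta/(8A)$. Use the partitions of Section 3 with $r=r_B$, and with $\eta$ so small that $C_0\eta\le\kappa$.

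Let $F_\omega$ be the union of the cubes $Q$ that meet $B$ and satisfy $\operatorname{Re}\nu(Q)<c\mu(Q)$. These cubes lie in $2B$. Summing over the maximal ones gives
$$\operatorname{Re}\nu(F_\omega)\le c\mu(2B)\le\delta\mu(B)/2.$$
On the other hand,
$$\operatorname{Re}\nu(E\cup F_\omega)\ge\nu(X)-|\nu|(X\setminus E)\ge\delta\mu(B).$$
Hence $A\mu(E\setminus F_\omega)\ge\operatorname{Re}\nu(E\setminus F_\omega)\ge\delta\mu(B)/2$. That is, $\mu(E\setminus F_\omega)\ge4\kappa\mu(B)$.

By Proposition 6 there is $A_1$, independent of $B$ and $\omega$, with $\mu\{\mathcal R\nu>A_1\}\le\kappa\mu(B)$. So the set
$$G_\omega=\{x\in E\setminus F_\omega:\ \mathcal R\nu(x)\le A_1,\ S_{r_B}\nu(x)\le2A\}$$
has measure at least $3\kappa\mu(B)$. For $x\in G_\omega$ and $(x,t)\in W_\omega$ we have $|\langle\nu\rangle_{Q(x,t)}|\ge c$, and therefore
$$c|T_t1(x)|\le|T_t\nu(x)|+|R\nu(x,t)|.$$
It follows that
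$$1_{G_\omega}(x)\int_0^{\eta r_B}1_{W_\omega}(x,t)\,|T_t1(x)|^2\frac{dt}t\le c^{-2}(2A+A_1)^2.\tag{7.1}$$

Let $G=\{x\in B:\mathbb P(x\in G_\omega)\ge2\kappa\}$. By Fubini's theorem $3\kappa\mu(B)\le\mu(G)+2\kappa\mu(B)$, so $\mu(G)\ge\kappa\mu(B)$. For $x\in G$ and $t\le\eta r_B$, (3.2) gives
$$\mathbb P\big(x\in G_\omega\text{ and }(x,t)\in W_\omega\big)\ge\kappa.$$
Taking expectations in (7.1) shows that $S_{\eta r_B}1\lesssim1$ on $G$. The range $\eta r_B<t<r_B$ is controlled by (2.2). This proves (c).

### (c) implies (a)

*Step 1: the paraproduct.* Fix $\eta$ with $C_0\eta\le1/2$, and let $r$ be arbitrary. Put
$$a_Q=\iint_{\{w\in W:\,Q(w)=Q\}}|T_t1(x)|^2\,d\mu(x)\frac{dt}t.$$
If $w=(x,t)$ is good and $Q(w)\subset Q$, then $B(x,t)$ lies in the interior $U$ of $Q$. So $x\in U$ and $t\le\operatorname{dist}(x,X\setminus U)$. Lemma 7 with $f=1$ and $p=2$ gives
$$a_Q+\sum_{P\prec Q}a_P\lesssim\mu(Q).$$
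Let $\nu^*(x)=\sup_{Q\ni x}|\langle\nu\rangle_Q|$. Summing over maximal cubes, we get
$$\sum_{|\langle\nu\rangle_Q|>u}a_Q\lesssim\mu\{\nu^*>u\}\le\|\nu\|/u .$$
Integrate against $2u\,du$, using Doob's inequality for the first of the following bounds:
$$\sum_Qa_Q|\langle f\rangle_Q|^2\lesssim\|f\|_2^2,\qquad\sum_{|\langle\nu\rangle_Q|\le s}a_Q|\langle\nu\rangle_Q|^2\lesssim s\|\nu\|.\tag{7.2}$$

Define
$$S^\omega\nu(x)=\Big(\int1_{W_\omega}(x,t)\,|T_t\nu(x)|^2\frac{dt}t\Big)^{1/2}.$$
On $W$ we have $T_t\nu=R\nu+\langle\nu\rangle_{Q(w)}T_t1$. Combine Proposition 6 with (7.2), using the second bound in (7.2) outside $\{\nu^*>s\}$. Uniformly in $r$ and $\omega$, this gives
$$\|S^\omega f\|_2\lesssim\|f\|_2,\qquad\mu\{S^\omega\nu>s\}\lesssim\|\nu\|/s.$$

*Step 2: removing the randomness.* By (3.2), $(S_{\eta r}f)^2\le2\,\mathbb E(S^\omega f)^2$. Letting $r\to\infty$ shows that $S$ is bounded on $L^2$.

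Suppose that $S_{\eta r}\nu(x)>2s$. For some $\varepsilon>0$, the finite number $Z=\int_\varepsilon^{\eta r}|T_t\nu(x)|^2dt/t$ exceeds $4s^2$. The part of this integral over good pairs is a random variable with values in $[0,Z]$ and mean at least $Z/2$. It therefore exceeds $Z/4$ with probability at least $1/4$. Hence
$$\mu\{S_{\eta r}\nu>2s\}\le4\,\mathbb E\,\mu\{S^\omega\nu>s\}\lesssim\|\nu\|/s.$$
Letting $r\to\infty$ proves the weak bound. Interpolation gives the range $1<p<2$.

*Step 3: $p>2$.* Let $f\in L^2$ be nonzero with $|f|\le1$. On a test ball $B$ we have $S_{r_B}f=S_{r_B}(f1_{2B})$, so
$$\int_B(S_{r_B}f)^2\,d\mu\lesssim\mu(2B)\le\beta\mu(B).$$
By Chebyshev's inequality, Lemma 7 applies to $f$ with constants independent of $f$.

Choose an open set $U\supset\{Sf>1\}$ with $\mu(U)\lesssim\|f\|_2^2$. For $x\in U$ let $s=\operatorname{dist}(x,X\setminus U)$. If $s<\infty$, compare $x$ with a point $x'\notin U$ such that $d(x,x')\le2s$. Since $Sf(x')\le 1$, Lemma 4(ii) gives $Sf(x)\le S_sf(x)+C$. This is trivial if $s=\infty$. Lemma 7 now yields
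$$\|Sf\|_p^p\lesssim\mu(U)+\int_{X\setminus U}(Sf)^2\,d\mu\lesssim\|f\|_2^2.$$

Taking $f$ to be an indicator function shows that $S$ has restricted type $(p,p)$ for every $p\ge2$. The restricted-type form of the Marcinkiewicz interpolation theorem [SW, Chapter V] gives strong type $(p,p)$ on simple functions for $2<p<\infty$. Fatou's lemma extends this to $L^p$, because each map $f\mapsto T_tf(x)$ is continuous on $L^p$. This proves (a).

### (a) implies (b), (e) and (f)

Conditions (b) and (f) are immediate. For (e), let $f\in L_b^\infty$ with $|f|\le1$, and let $B$ be a ball. Write $f_1=f1_{2B}$ and $f_2=f-f_1$. The $L^2$ bound gives $\int_B\mathcal Mf_1\,d\mu\lesssim\mu(2B)$.

On $B$, the function $\mathcal Mf_2$ is finite by (2.3), and $T_tf_2=0$ for $t\le r_B$. Lemma 4(ii), (2.1) and Minkowski's inequality give
$$|\mathcal Mf_2(x)-\mathcal Mf_2(x')|\lesssim1\qquad(x,x'\in B).$$
Since $|\mathcal Mf-\mathcal Mf_2|\le\mathcal Mf_1$, we get $\|\mathcal Mf\|_{\mathrm{BMO}}\lesssim1$.

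### Each of (b), (e) and (f) implies (d)

Let $B$ be a test ball and $m=\mu(B)$. For a positive measure $\nu$, the second condition in (d) says only that $\nu(E)\ge\delta m$. So it suffices to find sets
$$H\subset2B,\quad E\subset H\cap B\qquad\text{with}\quad\mu(E)\gtrsim m,\quad\mathcal M1_H\lesssim1\text{ on }E,\tag{7.3}$$
and to take $\nu=1_H\mu$. Under (b), take $H=B$ and $E=\{x\in B:\mathcal M1_B(x)\le A\}$ with $A$ large.

For (e) and (f), put $\varphi(u)=\sup_z\mu(B\cap B(z,u))$.

Suppose first that $\varphi(u)>m/2$ for all $u>0$. Choose sets $B\cap B(z_n,1/n)$ of measure greater than $m/2$. Any two of them intersect. Their upper limit therefore has diameter zero, and it has measure at least $m/2$. So it is a single point $z$. Since $\mathcal M1_{\{z\}}(z)=0$, we may take $H=E=\{z\}$.

Otherwise, since $\varphi(r_B)=m$, there is $u\le r_B/4$ with $\varphi(2u)\le m/2<\varphi(4u)$. By geometric doubling, some ball $D$ of radius $u$ satisfies $\mu(D\cap B)>m/(2N_0^2)$. Then $D\subset2B$, and the set $D'=B\setminus2D$ satisfies
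$$\mu(D')\ge m/2\ge\mu(D\cap B).$$
For $x\in D$ and $y\in D'$ we have $d(x,y)>u$. Hence $\Lambda(y,x)\approx\Lambda(x,y)\gtrsim\mu(D)\gtrsim m$. By (2.3),
$$\mathcal M1_D\lesssim1\ \text{ on }D',\qquad\mathcal M1_{D'}\lesssim1\ \text{ on }D.\tag{7.4}$$

Under (e), there is a constant $c$ with $\int_B|\mathcal M1_D-c|\,d\mu\lesssim m$. Restricting this integral to $D'$ and using (7.4) gives $|c|\lesssim1$. So $\int_B\mathcal M1_D\,d\mu\lesssim m$. Chebyshev's inequality gives (7.3) with $H=D$.

Under (f), consider
$$a=1_{D\cap B}-\frac{\mu(D\cap B)}{\mu(D')}1_{D'}.$$
It vanishes outside $B$, has mean zero and is bounded by $1$. Hence $\|\mathcal Ma\|_{L^{1,\infty}}\lesssim m$, so $\mathcal Ma\lesssim1$ on a subset $E\subset D\cap B$ of at least half the measure of $D\cap B$. By (7.4),
$$\mathcal M1_{D\cap B}\le\mathcal Ma+\mathcal M1_{D'}\lesssim1\quad\text{on }E.$$
This is (7.3) with $H=D\cap B$. Theorem 1 is proved. ∎

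### Proof of Corollary 2

By the results of [LY] recalled in Section 1, (a) implies all three bounds.

For the converses, note that (a) does not involve $\alpha$. So we may take $\alpha$ at least as large as the dilation parameters in the definitions of [LY]. The functions in (f) are then $(\infty,1)_\lambda$-atomic blocks of uniformly bounded norm, so either Hardy space bound implies (f). Also $\|g\|_{\mathrm{BMO}}\le\|g\|_{\mathrm{RBMO}(\mu)}$, so the third bound implies (e). ∎

## 8. Proof of Theorem 3

Let $X=\{-1,1\}^{\mathbb N}$, with the uniform product measure $\mu$. Let $j(x,y)\ge1$ be the first index at which $x$ and $y$ differ. Put $d(x,y)=2^{-j(x,y)}$ and $\lambda(x,r)=2r$.

Then (1.1) says that $K$ is bounded. We have $\mu\{y:j(x,y)=k\}=2^{-k}$, and by Section 2,
$$\mathcal Mf(x)^2\approx\sum_{k\ge1}\Big|2^k\int_{j(x,y)=k}K(x,y)f(y)\,d\mu(y)\Big|^2.\tag{8.1}$$

If $d(x,y)\ge2d(y,y')$, then $j(x,y)=j(x,y')<j(y,y')$. So a kernel of the form $K(x,y)=\phi_{j(x,y)}(y)$ always satisfies $(H_1^*)$. It satisfies $(H_q)$ exactly when
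$$\sup_{y\ne y'}\sum_{k<j(y,y')}|\phi_k(y)-\phi_k(y')|^q<\infty.\tag{8.2}$$
If each $\phi_k$ has mean zero and depends only on the coordinates after $k$, then $\mathcal M1=0$.

**Example 1.** With $\operatorname{sgn}0=0$, take
$$\phi_k(y)=\sum_{i\ge1}\frac{2^{-i/2}}i\operatorname{sgn}(y_{k+1}+\dots+y_{k+2^i}).$$
These functions are uniformly bounded, and $\mathcal M1=0$. If $m=j(y,y')>k$, only the terms with $2^i\ge m-k$ can differ at $y$ and $y'$. Thus
$$|\phi_k(y)-\phi_k(y')|\lesssim\frac1{\sqrt{m-k}\,\log(1+m-k)}.$$
This gives $(H_2)$. It also gives the logarithmic modulus of Section 1 with $\gamma=1/2$.

Let $N=2^n$ and $f(y)=y_1+\dots+y_{2N}$. By Khintchine's inequality, $\|f\|_p\le C_p\sqrt N$. Write $\Sigma=y_{k+1}+\dots+y_{k+2^i}$. By symmetry and Khintchine's inequality,
$$\int y_l\operatorname{sgn}\Sigma\,d\mu=2^{-i}\int|\Sigma|\,d\mu\approx2^{-i/2}\qquad(k<l\le k+2^i).$$
This integral vanishes for all other $l$. So for $k\le N$ every index $i$ makes a non-negative contribution, and
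$$2^k\int_{j(x,y)=k}\phi_kf\,d\mu\gtrsim\sum_{i\le n}\frac1i\ge\log n.$$
By (8.1), $\mathcal Mf\gtrsim\sqrt N\log n$ everywhere. Letting $n\to\infty$ rules out every weak type $(p,p)$.

**Example 2.** This is modelled on the example in [MMO], which assumes no regularity in $x$. Split $\mathbb N$ into consecutive blocks $I_n$ of length $N_n=2^{n^2}$. Let $E_n$ be a set of measure $n^{-2}4^{-n}$ determined by the coordinates after $I_n$. Put
$$\phi_k=2^nN_n^{-1/2}1_{E_n}\quad(k\in I_n),\qquad K(x,y)=\phi_{j(x,y)}(x).$$
This bounded kernel is the transpose of a kernel of the type above, so $(H_1)$ holds. For $q>2$,
$$\sum_k\|\phi_k\|_\infty^q=\sum_n2^{nq}N_n^{1-q/2}<\infty,$$
so $(H_q^*)$ holds.

Let $\mathbb E_k$ be conditional expectation with respect to the first $k$ coordinates. By (8.1) and independence,
$$\|\mathcal Mf\|_2^2\lesssim\sum_k\int\phi_k^2\,(\mathbb E_{k-1}|f|)^2\,d\mu\le\sum_k\|\phi_k\|_2^2\|f\|_2^2=\sum_nn^{-2}\|f\|_2^2.$$
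However, $\mathcal M1\gtrsim2^n$ on $E_n$. So $\mathcal M1\notin L^p$ for any $p>2$.

**Example 3.** Let $m(k)$ be the least power of $2$ that exceeds $k$, and take
$$\phi_k(y)=\frac{y_{m(k)}}{m(k)-k},\qquad K(x,y)=\phi_{j(x,y)}(y).$$
A nonzero term in (8.2) has $k<j(y,y')\le m(k)$, and all such $k$ have the same value of $m(k)$. So the sum is at most $2^q\sum_{l\ge1}l^{-q}$, which is finite for $q>1$. Since $\mathcal M1=0$, Theorem 1 gives (a).

Let $m=2^n$, and let $B$ be the ball $\{y:y_1=\dots=y_{m-1}=1\}$. The functions $a(y)=y_m1_B(y)/\mu(B)$ have uniformly bounded $H^1$ norm. Suppose that the first coordinate of $x$ equal to $-1$ has index $k\in[m/2,m)$. Then (8.1) gives $\mathcal Ma(x)\gtrsim2^k/(m-k)$. These points $x$ form a set of measure $2^{-k}$. Hence
$$\|\mathcal Ma\|_1\gtrsim\sum_{m/2\le k<m}\frac1{m-k}\to\infty\qquad(n\to\infty).$$
This completes the proof of Theorem 3. ∎
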